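\documentclass[11pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{Strange denominator identities for all root systems and sums of triangular numbers}
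\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The denominator identity for the strange affine Lie superalgebras, conjectured by Kac and Wakimoto and proved by Zagier, concerns root systems of type $A$. We prove such an identity for every simple Lie algebra, although no corresponding superalgebra exists in the other types. Its coefficients are explicit products over coroots. This gives a formula for sums of triangular numbers in each type, and a closed formula for the unflavored Schur index of $\mathcal{N}=4$ Yang--Mills theory with any simple gauge group. We also prove a strange denominator identity for every symmetric Kac--Moody algebra.
\end{abstract}

\maketitle

% --------------------------------------------------------------------------
\section{Introduction}
% --------------------------------------------------------------------------

In 1972, Macdonald~\cite{Macdonald} showed that Jacobi's formula
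\[
	\prod_{n=1}^\infty (1-q^n)^3 = \sum_{n=0}^\infty (-1)^n (2n+1) q^{\frac{n(n+1)}{2}}
\]
is the case $\fg = \mathfrak{sl}_2$ of a formula that holds for every simple Lie algebra $\fg$. The exponent $3$ becomes $\dim \fg$, and the factor $2n+1$ becomes the dimension of an irreducible representation. The aim of this article is to do the same for Legendre's formula
\begin{equation}\label{eq:Legendre}
	\triangle(q)^4 = \sum_{n=0}^\infty (2n+1) \frac{q^n}{1-q^{2n+1}}, \qquad
	\triangle(q) \coloneqq \sum_{n=0}^\infty q^{\frac{n(n+1)}{2}} = \prod_{n=1}^\infty \frac{1-q^{2n}}{1-q^{2n-1}},
\end{equation}
which counts representations as sums of four triangular numbers.

In type $A$ the answer is known. Kac and Wakimoto~\cite[Section 7]{KacWakimoto} conjectured a denominator identity for the strange affine Lie superalgebra $\widehat{\fq}(n)$. It expands an infinite product in characters of $\mathfrak{sl}_n$, and it specializes to formulas for $\triangle(q)^{4m^2}$ and $\triangle(q)^{4m(m+1)}$. Zagier~\cite{Zagier} proved the identity, and Milne~\cite{Milne} independently proved the specializations. Rosengren~\cite{Rosengren} derived the identity from the Frobenius determinant and obtained formulas for further powers. More recently, Matsusaka and Suzuki~\cite{MatsusakaSuzuki} worked out the formulas for powers of $\triangle(q)$ that come from the other classical affine Lie superalgebras, and proved several of them with indefinite theta functions.

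The superalgebra $\fq(n)$ consists of an even and an odd copy of $\mathfrak{gl}_n$, and the classification of simple Lie superalgebras contains no counterpart of it in other types. We show that the identity nevertheless holds in every type.

Let $R$ be the root system of a simple Lie algebra $\fg$, with $N$ positive roots, Weyl vector $\rho$, and Coxeter number $h$. Let $w_0$ be the longest element of the Weyl group $W$, and put
\[
	R_0 \coloneqq \{\alpha \in R \mid w_0 \alpha = -\alpha\}, \qquad r \coloneqq \rk R_0, \qquad [n] \coloneqq q^{-n/2} - q^{n/2}.
\]
For a weight $\lambda$, set $\kappa_\lambda(\alpha) \coloneqq (-1)^{\ip{\lambda}{\alpha^\vee}+h}$. Note that $h$ is even except in type $A_{2m}$. We call a strictly dominant weight $\lambda$ \emph{split} if
\[
	w_0\lambda = -\lambda \qquad \text{and} \qquad \sum_{\alpha \in R_0^+} \kappa_\lambda(\alpha) = -r.
\]
When $w_0=-1$, this says that the involution $(-1)^\lambda$ of the Langlands dual Lie algebra has a fixed subalgebra of dimension $N$, so that it corresponds to the split real form. For a split weight $\lambda$, we define
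\[
	A(\lambda) \coloneqq \prod_{\alpha \in R_0^+} \big[\ip{\lambda}{\alpha^\vee}\big]^{\kappa_\lambda(\alpha)}.
\]
We write $L(\mu)$ for the irreducible representation of $\fg$ with highest weight $\mu$.

\begin{theorem}\label{thm:main}
	For every simple Lie algebra $\fg$, we have
	\begin{equation}\label{eq:main}
		\triangle(q)^{2r} \prod_{n=1}^\infty \prod_{\alpha \in R} \frac{1-q^{2n}e^\alpha}{1-q^{2n-1}e^\alpha}
		= q^{-\frac{N+r}{4}} \sum_{\lambda\ \mathrm{split}} A(\lambda) \ch L(\lambda-\rho).
	\end{equation}
	In particular,
	\begin{equation}\label{eq:triangular}
		q^{\frac{N+r}{4}} \triangle(q)^{2(N+r)} = \sum_{\lambda\ \mathrm{split}} A(\lambda) \dim L(\lambda-\rho).
	\end{equation}
\end{theorem}

In type $A$, \eqref{eq:main} is the identity of Kac--Wakimoto and Zagier, and for $\mathfrak{sl}_2$, \eqref{eq:triangular} is \eqref{eq:Legendre}. In type $A$ every $\kappa_\lambda(\alpha)$ in $A(\lambda)$ equals $-1$, so the numerator of $A(\lambda)$ appears only in the other types. The exponents are listed below.

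\begin{table}[htb]
\begin{tabular}{|c||c|c|c|c|c|} \hline
$R$ & $A_{2m-1}$ & $A_{2m}$ & $B_m$, $C_m$ & $D_{2m}$ & $D_{2m+1}$ \\ \hline\hline
$R_0$ & $A_1^m$ & $A_1^m$ & $R$ & $R$ & $D_{2m}$ \\ \hline
$2(N+r)$ & $4m^2$ & $4m(m+1)$ & $2m(m+1)$ & $8m^2$ & $8m(m+1)$ \\ \hline
\end{tabular}\vspace{5pt}

\begin{tabular}{|c||c|c|c|c|c|} \hline
$R$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$ \\ \hline\hline
$R_0$ & $R$ & $R$ & $D_4$ & $R$ & $R$ \\ \hline
$2(N+r)$ & $16$ & $56$ & $80$ & $140$ & $256$ \\ \hline
\end{tabular}
\end{table}

The proof also expresses each of these powers through indefinite theta functions of signature $(r,r)$. The exponents for $B_m$ and $D_{2m+1}$ are those of the two identities for which a theta function proof was left open in \cite[Section 5.5]{MatsusakaSuzuki}. Integrating the square of \eqref{eq:main} over the compact group gives a closed formula for the unflavored Schur index (Corollary~\ref{cor:integrals}).

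Macdonald's identities are the affine case of the Weyl--Kac denominator identity. Our second theorem is a strange identity for Kac--Moody algebras, in which orthogonal sets of roots take the place of the Weyl group. Let $\Phi^+$ be the set of positive real roots of a Kac--Moody algebra with symmetric Cartan matrix. Each set $B \subset \Phi^+$ of mutually orthogonal roots has an explicit sign $\sgn(B)$, defined in \eqref{eq:sign}.

\begin{theorem}\label{thm:KM}
	There is a power series $M$, invariant under the Weyl group and with constant term $1$, such that
	\begin{equation}\label{eq:KM}
		M \prod_{\beta \in \Phi^+} \frac{1-e^{-\beta}}{1+e^{-\beta}} = \sum_{B} \sgn(B) \prod_{\beta \in B} \frac{-2e^{-\beta}}{1+e^{-\beta}},
	\end{equation}
	where $B$ runs over all sets of mutually orthogonal roots in $\Phi^+$, including the empty set. In finite type, $M=1$. For the affinization of a simply laced root system $R$, with null root $\delta$, we have
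	\[
		M = \prod_{n=1}^\infty \left(\frac{1-e^{-n\delta}}{1+e^{-n\delta}}\right)^{2r}.
	\]
\end{theorem}

The factor $M$ is the reciprocal of the correction factor studied by Muthiah--Pusk\'as--Whitehead~\cite{MPW}, taken at $t=-1$. The new content of Theorem~\ref{thm:KM} is the evaluation on the right-hand side.

Let us describe the proof of Theorem~\ref{thm:main}. Up to simple factors, the left-hand side of \eqref{eq:main} is a product of Jacobi's elliptic sine over the positive roots. In type $A$ this product is a Pfaffian, which is the basis of the proofs in \cite{Zagier, Rosengren}. In general we write it as an alternating sum over subsystems with components of type $A_1$ and $B_2$. These subsystems are the \emph{two-structures} that Herb~\cite{Herb} used to describe discrete series characters. Related Pfaffian-like sums over orthogonal roots appear in the work of Green--Xu~\cite{GreenXu}. The Fourier coefficients then come out as alternating sums, and the main point is that these sums factor. We prove this by applying the same elliptic identity to the dual root system and letting its elliptic curve degenerate.

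Section~\ref{sec:elliptic} proves the elliptic identity, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:applications} contains examples and applications. Theorem~\ref{thm:KM} is proved in Section~\ref{sec:KM}.

% --------------------------------------------------------------------------
\section{Elliptic functions attached to root systems}\label{sec:elliptic}
% --------------------------------------------------------------------------

Throughout, $\tau$ lies in the upper half-plane, $q^a = e^{2\pi i a\tau}$, and $\vartheta \coloneqq q^{1/8}\triangle(q)$.

% --------------------------------------------------------------------------
\subsection{The function $S(u)$}
% --------------------------------------------------------------------------

With $x^a = e^{2\pi i a u}$, we define
\[
	S(u) = S(u;\tau) \coloneqq q^{1/4} (x^{1/2}-x^{-1/2}) \prod_{n=1}^\infty \frac{(1-q^{2n}x)(1-q^{2n}x^{-1})}{(1-q^{2n-1}x)(1-q^{2n-1}x^{-1})}.
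\]
If $k$ and $K$ are the modulus and the quarter period for the nome $q$, then $S(u) = i\sqrt{k}\, \sn(2Ku)$ and $\vartheta^2 = K\sqrt{k}/\pi$. The next lemma restates classical facts about $\sn$ and Jacobi's zeta function in this normalization.

\begin{lemma}[{Jacobi, see \cite[Chapter XXII]{WW}}]\label{lem:Jacobi}
	The following hold.
	\begin{itemize}
		\item[$(1)$] The function $S$ is odd, $S(u+1) = -S(u)$, and $S(u+\tau) = -1/S(u)$. Its zeros are the points of $\Z+2\tau\Z$, its poles are the points of $\tau+\Z+2\tau\Z$, and all are simple.
		\item[$(2)$] Let $s(v;\nu) = v+\cdots \in \Q[\nu][[v]]$ be the odd solution of $s'' = \nu s+2s^3$. Then $S(u) = s(2\pi i\vartheta^2 u;\nu)$ with $\nu = k+k^{-1}$. We have $\nu \to \infty$ as $q \to 0$, and $s(v;-2) = \tanh v$.
		\item[$(3)$] For real $u$ and $v$, we have
		\begin{align}
			\vartheta^2 S(u) &= \sum_{j \in 1/2+\Z} \frac{e^{2\pi i ju}}{[2j]}, \label{eq:Fourier}\\
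			\vartheta^2 S(u)S(v)S(u+v) &= Z(u+v)-Z(u)-Z(v), \qquad Z(u) \coloneqq \sum_{j \in \Z\setminus\{0\}} \frac{e^{2\pi i ju}}{[2j]}. \label{eq:addition}
		\end{align}
	\end{itemize}
\end{lemma}

By (1) and the product formula, for fixed $u \in \C\setminus\Z$ and $n \in \Z$ we have
\begin{equation}\label{eq:degenerate}
	S(u+n\tau) = (-1)^n \big(q^{1/4}(e^{\pi i u}-e^{-\pi i u})\big)^{(-1)^n} (1+O(q)) \qquad (\tau \to i\infty).
\end{equation}

% --------------------------------------------------------------------------
\subsection{Reduction to a subsystem}
% --------------------------------------------------------------------------

Let $R$ be an irreducible reduced root system spanning a Euclidean space $E$. We denote its root, weight, and coweight lattices by $Q$, $P$, and $P^\vee$, and put $\epsilon(w) = \det w$. We use the coordinates of \cite{Bourbaki}. For $\lambda \in E$, we regard $e^\lambda$ as the function $e^{2\pi i\ip{\lambda}{z}}$ of $z \in E_\C$.

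Let $m_1, m_2, \dots$ be the exponents of $R$. The table in the introduction shows that exactly $r$ of them are odd. By Kostant's theorem \cite[Section 3.20]{Humphreys}, the number of positive roots of height $j$ is $\#\{i \mid m_i \ge j\}$. Hence
\begin{equation}\label{eq:heights}
	\sum_{\alpha \in R^+} (-1)^{\ip{\alpha}{\rho^\vee}} = \sum_i \sum_{j=1}^{m_i} (-1)^j = -r,
\end{equation}
where $\rho^\vee$ is the Weyl vector of $R^\vee$.

By a \emph{subsystem} we mean a subset $R' \subset R$ that is stable under its own reflections. We write $W'$ for its Weyl group and $\rho'$ for the Weyl vector of $R'^+ = R' \cap R^+$. We define
\[
	\Pi_{R'}(z) \coloneqq \prod_{\beta \in R'^+} S(\ip{\beta}{z}), \qquad
	c(R,R') \coloneqq \sum_{\substack{w \in W \\ wR'^+ \subset R^+}} \epsilon(w).
\]
Since $S$ is odd, $\Pi_{R'}$ is anti-invariant under $W'$. We call $R'$ \emph{admissible} if
\begin{itemize}
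	\item[(A1)] $\rho-\rho' \in Q$, and
	\item[(A2)] $\sum_{\beta \in R'^+} (-1)^{\ip{\beta}{y}} \ge -r$ for all $y \in P^\vee$.
\end{itemize}
Both conditions are independent of the choice of $R^+$ and are preserved under $W$-conjugation.

\begin{proposition}\label{prop:reduction}
	If $R'$ is admissible, then
	\begin{equation}\label{eq:reduction}
		\sum_{w \in W/W'} \epsilon(w)\, w\Pi_{R'} = c(R,R')\, \Pi_R.
	\end{equation}
\end{proposition}

\begin{proof}
	Let $F$ be the left-hand side. We first show that $F/\Pi_R$ does not depend on $z$. By (A1), we have $w\rho' \equiv \rho \pmod{Q}$ for all $w \in W$. Lemma~\ref{lem:Jacobi} (1) therefore gives
	\[
		F(wz+y+2\tau y') = \epsilon(w) e^{2\pi i\ip{\rho}{y}} F(z) \qquad (w \in W,\ y,y' \in P^\vee),
	\]
	and $\Pi_R$ obeys the same rule. Since $R$ is reduced, $\Pi_R$ has simple zeros along the hyperplanes $\ip{\alpha}{z} \in \Z+2\tau\Z$ and simple poles along the hyperplanes $\ip{\alpha}{z} \in \tau+\Z+2\tau\Z$, and no others. The poles of $F$ are simple and lie among those of $\Pi_R$. For $a, b \in \Z$, the map $z \mapsto s_\alpha z+(a+2b\tau)\alpha^\vee$ fixes the hyperplane $\ip{\alpha}{z} = a+2b\tau$ pointwise and changes the sign of $F$. Thus $F$ vanishes on that hyperplane. It follows that $F/\Pi_R$ is holomorphic on the compact torus $E_\C/(P^\vee+2\tau P^\vee)$, so it equals a number $C(\tau)$.

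	Next we show that $C(\tau)$ does not depend on $\tau$. After rescaling $z$, Lemma~\ref{lem:Jacobi} (2) gives
	\begin{equation}\label{eq:formal}
		\sum_{w \in W/W'} \epsilon(w) \prod_{\beta \in R'^+} s(\ip{w\beta}{z};\nu) = C(\tau) \prod_{\alpha \in R^+} s(\ip{\alpha}{z};\nu).
	\end{equation}
	The terms of degree $N$ in $z$ show that $C(\tau)$ is a polynomial in $\nu$. Fix $z_0 \in E$ with $\ip{\alpha}{z_0} \notin \Z$ for all roots $\alpha$, take $z = z_0+\tau\rho^\vee$, and let $\tau \to i\infty$. By \eqref{eq:degenerate} and \eqref{eq:heights}, $q^{r/4}\Pi_R(z)$ has a finite non-zero limit. By \eqref{eq:degenerate} and (A2), $q^{r/4}F(z)$ is bounded. So the polynomial $C$ is bounded as $\nu \to \infty$, and it is constant.

	Each coefficient of \eqref{eq:formal} is now a polynomial identity that holds for infinitely many $\nu$. It therefore holds for $\nu=-2$, where $s=\tanh$. Every coset in $W/W'$ has a unique representative $w$ with $wR'^+ \subset R^+$. Using these representatives and letting $z$ tend to infinity along the ray through $\rho^\vee$, we obtain $C = c(R,R')$.
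\end{proof}

% --------------------------------------------------------------------------
\subsection{Two-structures}
% --------------------------------------------------------------------------

\begin{lemma}\label{lem:two}
	Suppose that $w_0=-1$. There is a subsystem $R'$ of rank $r$, with components of type $A_1$ or $B_2$, such that $R' \subset R$ and $R'^\vee \subset R^\vee$ are admissible and $c(R,R') = c(R^\vee,R'^\vee) \neq 0$.
\end{lemma}

\begin{proof}
	For a component of type $A_1$, the sum in (A2) is at least $-1$. For a component of type $B_2$ it is at least $-2$, since the integers $a$, $b$, $a+b$, $a+2b$ cannot all be odd. So (A2) holds automatically. The equality $c(R,R') = c(R^\vee,R'^\vee)$ is clear.

	Let $H$ be the stabilizer of $R'^+$ in $W$, and let $n(R') = |W|/(|W'||H|)$ be the number of conjugates of $R'$. The elements $w$ with $wR'^+ \subset R^+$ form one left coset of $H$ for each conjugate. Hence $c(R,R') \ne 0$ if $\epsilon(H)=1$ and $n(R')$ is odd. We check these two facts and (A1) in each case. For $A_1$ we take $R'=R$.
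	\begin{itemize}\setlength{\itemsep}{4pt}
		\item \emph{Types $B_n$ and $C_n$, with $n=2m$ or $2m+1$.} Divide the coordinates into the blocks $\{1,2\}, \dots, \{2m-1,2m\}$, together with $\{n\}$ if $n$ is odd. Let $R'$ consist of the roots supported on one block. The group $H$ permutes the blocks of size two, so $\epsilon(H)=1$. The number $n(R')$ is $(2m-1)!!$ or $(2m+1)!!$. In type $B_n$, we have $\rho-\rho' \in \Z^n = Q$. In type $C_n$, the vector $\rho-\rho' \in \Z^n$ has coordinate sum $2m(m-1)$ or $2m^2$, so it lies in $Q$.
		\item \emph{Type $D_{2m}$.} Let $R' = \{\pm\varepsilon_{2j-1}\pm\varepsilon_{2j} \mid 1 \le j \le m\}$. An element of $H$ permutes the blocks and changes the signs of an even number of the $\varepsilon_{2j}$, so $\epsilon(H)=1$. We have $n(R') = (2m-1)!!$, and $\rho-\rho' \in \Z^{2m}$ has coordinate sum $2m(m-1)$.
		\item \emph{Types $E_7$ and $E_8$.} There are orthogonal roots $\beta_1, \dots, \beta_r$ such that $Q$ consists of the vectors $\frac12\sum_j a_j\beta_j$ for which $(a_j) \bmod 2$ lies in the $[7,3]$ simplex code or the $[8,4]$ Hamming code, respectively \cite[Chapter 5]{ConwaySloane}. Let $R'^+ = \{\beta_1, \dots, \beta_r\}$. As $W$ is the full automorphism group of $Q$, the group $H$ is the automorphism group of the code. This is $\mathrm{GL}_3(\F_2)$, of order $168$, or $\mathrm{AGL}_3(\F_2)$, of order $1344$. Both groups are perfect, and $n(R')$ is $135$ or $2025$. Every root $\alpha$ satisfies $\sum_j \ip{\alpha}{\beta_j}^2 = 4$, so $\sum_j \ip{\alpha}{\beta_j}$ is even and $\rho' \in P$. For $E_8$ we have $P=Q$. For $E_7$ we have $[P:Q]=2$, and neither $\rho$ nor $\rho'$ lies in $Q$, because their norms are $399/2$ and $7/2$.
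		\item \emph{Type $F_4$.} Let $R'$ be the subsystem $B_2 \times B_2$ of $B_4 \subset F_4$ chosen above. Then $H$ is generated by the exchange of the two blocks, $n(R')=9$, and $\rho' = (\frac32,\frac12,\frac32,\frac12) \in Q = P$.
		\item \emph{Type $G_2$.} Let $R'^+ = \{\alpha_1, 3\alpha_1+2\alpha_2\}$. Then $H=1$, $n(R')=3$, and $\rho' = 2\alpha_1+\alpha_2 \in Q = P$.
	\end{itemize}
	Duality exchanges the pairs for $B_n$ and $C_n$ and sends each of the other pairs to a similar one. For $F_4$, a similarity is $(x_1,x_2,x_3,x_4) \mapsto (x_1+x_2,x_1-x_2,x_3+x_4,x_3-x_4)$. Hence (A1) also holds for $R'^\vee \subset R^\vee$.
\end{proof}

% --------------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
% --------------------------------------------------------------------------

The function $\Pi_R$ is periodic and holomorphic near $E$. It therefore has a Fourier expansion
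\[
	\vartheta^{2r}\Pi_R = \sum_{\lambda \in \rho+Q} a(\lambda) e^\lambda
\]
on $E$, with exponentially decaying coefficients. The function $a(\lambda)$ is anti-invariant under $W$, so it vanishes on singular weights. Let $D = \prod_{\alpha \in R^+}(e^{\alpha/2}-e^{-\alpha/2})$ be the Weyl denominator. The left-hand side of \eqref{eq:main} is $q^{-(N+r)/4}\vartheta^{2r}\Pi_R/D$. Put $A(\lambda)=0$ if $\lambda$ is strictly dominant but not split. By the Weyl character formula, \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
	a(\lambda) = A(\lambda) \qquad \text{for all strictly dominant } \lambda \in P,
\end{equation}
and \eqref{eq:triangular} is the value of \eqref{eq:main} at $z=0$.

\begin{lemma}\label{lem:normalize}
	Suppose that $a(\lambda) = C A(\lambda)$ for all strictly dominant $\lambda$, with $C$ independent of $\lambda$ and $q$. Then $C=1$.
\end{lemma}

\begin{proof}
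	The product formula for $S$ gives $a(\rho) = q^{(N+r)/4}(1+O(q))$. Hence $A(\rho) \ne 0$, and then $A(\rho)$ is by definition a power of $q$ times $1+O(q)$.
\end{proof}

We also need $A$ outside the dominant chamber. Let $R'$ be a root system, possibly reducible, whose Weyl group contains $-1$. For a weight $\lambda$ of $R'$, put
\[
	t_{R'}(\lambda) \coloneqq \sum_{\beta \in R'^+} (-1)^{\ip{\lambda}{\beta^\vee}}.
\]
We define
\[
	A_{R'}(\lambda) \coloneqq \prod_{\beta \in R'^+} \big[\ip{\lambda}{\beta^\vee}\big]^{(-1)^{\ip{\lambda}{\beta^\vee}}}
\]
if $\lambda$ is regular and $t_{R'}(\lambda) = -\rk R'$, and $A_{R'}(\lambda) \coloneqq 0$ otherwise. This function is anti-invariant under $W'$. So for irreducible $R'$, Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:goal-split}
	\vartheta^{2\rk R'} \Pi_{R'} = \sum_{\lambda} A_{R'}(\lambda) e^\lambda,
\end{equation}
where $\lambda$ runs over the weights of $R'$.

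% --------------------------------------------------------------------------
\subsection{Cases $A_1$ and $B_2$}
% --------------------------------------------------------------------------

\begin{lemma}\label{lem:small}
	The identity \eqref{eq:goal-split} holds if every component of $R'$ has type $A_1$ or $B_2$.
\end{lemma}

\begin{proof}
	On each component, $t$ is at least minus the rank, as we saw in the proof of Lemma~\ref{lem:two}. Hence both sides of \eqref{eq:goal-split} are multiplicative over components. For $A_1$ the identity is \eqref{eq:Fourier}. For $B_2$, \eqref{eq:addition} gives
	\begin{equation}\label{eq:B2}
		\vartheta^4 S(u)S(v)S(u-v)S(u+v) = \vartheta^2 S(u-v) \big(Z(u+v)-Z(u)-Z(v)\big).
	\end{equation}
	The weights $(a,b) \in \Z^2$ occur on neither side of \eqref{eq:goal-split}. By anti-invariance, it suffices to find the coefficient of $e^{2\pi i(au+bv)}$ for $a>b>0$ in $1/2+\Z$. The positive coroots take the values $2a$, $2b$, $a-b$, $a+b$. The first two are odd, and exactly one of the last two is odd.

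	The terms with $Z(u)$ and $Z(v)$ in \eqref{eq:B2} contribute
	\[
		\frac{1}{[2b][2a+2b]} - \frac{1}{[2a][2a+2b]} = \frac{[a-b]}{[2a][2b][a+b]}.
	\]
	If $a+b$ is odd, the term with $Z(u+v)$ contributes nothing, and we are done. If $a+b$ is even, it contributes $1/([a-b][a+b])$. Since $[a-b]^2+[2a][2b] = [a+b]^2$, the total is then $[a+b]/([2a][2b][a-b])$, as required.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Case $w_0=-1$}\label{sec:minus-one}
% --------------------------------------------------------------------------

Take $R'$ as in Lemma~\ref{lem:two}, and put $c = c(R,R') \neq 0$. Proposition~\ref{prop:reduction} and Lemma~\ref{lem:small} give
\begin{equation}\label{eq:coefficient}
	c\, a(\lambda) = \sum_{w \in W/W'} \epsilon(w) A_{R'}(w^{-1}\lambda) \qquad (\lambda \in P).
\end{equation}
We evaluate this sum by means of the dual root system.

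\begin{proposition}\label{prop:dual}
	We have $t_R(\lambda) \ge -r$ for all $\lambda \in P$. For regular $\lambda \in P$, we have
	\[
		\sum_{w \in W/W'} \epsilon(w) A_{R'}(w^{-1}\lambda) = \pm c\, A_R(\lambda),
	\]
	with a sign independent of $\lambda$ and $q$.
\end{proposition}

\begin{proof}
	Fix $\tau$ and a regular weight $\lambda$. Let $\tau_1$ be a second variable in the upper half-plane, with nome $q_1$. We apply Proposition~\ref{prop:reduction} to $R'^\vee \subset R^\vee$ and the function $S(u;\tau_1)$, at the point $z = (\tau_1-\tau)\lambda$. For a coroot $\alpha^\vee$ with $n = \ip{\lambda}{\alpha^\vee}$, \eqref{eq:degenerate} gives
	\[
		S(\ip{\alpha^\vee}{z};\tau_1) = (-1)^n \big(q_1^{1/4}[n]\big)^{(-1)^n}(1+O(q_1)) \qquad (\tau_1 \to i\infty),
	\]
	where $[n]$ is formed with the fixed nome $q$.

	Multiply both sides of \eqref{eq:reduction} by $q_1^{r/4}$. The term indexed by $w$ has order $q_1^{(t_{R'}(w^{-1}\lambda)+r)/4}$, and this exponent is non-negative. When it is zero, exactly $(N'+r)/2$ of the $N' = |R'^+|$ factors have odd $n$. Hence the left-hand side tends to
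	\[
		(-1)^{(N'+r)/2} \sum_{w \in W/W'} \epsilon(w) A_{R'}(w^{-1}\lambda).
	\]
	The right-hand side is asymptotic to a non-zero multiple of $q_1^{(t_R(\lambda)+r)/4}$. It must have a finite limit, so $t_R(\lambda) \ge -r$. Its limit is then $(-1)^{(N+r)/2} c\, A_R(\lambda)$.

	Finally, $t_R(\lambda)$ depends only on $\lambda \bmod 2P$, and every class contains a regular weight. So the inequality holds on all of $P$.
\end{proof}

By \eqref{eq:coefficient} and Proposition~\ref{prop:dual}, we have $a(\lambda) = \pm A_R(\lambda)$ with a fixed sign. Lemma~\ref{lem:normalize} gives \eqref{eq:goal}. This proves Theorem~\ref{thm:main} in types $A_1$, $B_n$, $C_n$, $D_{2m}$, $E_7$, $E_8$, $F_4$, and $G_2$.

% --------------------------------------------------------------------------
\subsection{Cases $A_{2m-1}$, $D_{2m+1}$, and $E_6$}\label{sec:outer}
% --------------------------------------------------------------------------

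Here $R_0$ has type $A_1^m$, $D_{2m}$, or $D_4$, and it spans $E_0 \coloneqq \ker(w_0+1)$. We already know \eqref{eq:goal-split} for $R_0$. Let $W_0$ and $\rho_0$ be its Weyl group and Weyl vector.

\begin{lemma}\label{lem:R0}
	The subsystem $R_0$ is admissible, and $c(R,R_0) \ne 0$.
\end{lemma}

\begin{proof}
	Condition (A2) is trivial for $A_1^m$. For $D_{2m}$ it is the inequality in Proposition~\ref{prop:dual}, since this root system is self-dual. We turn to (A1). In type $A_{2m-1}$, the vector $\rho-\rho_0$ is integral with coordinate sum $0$. In type $D_{2m+1}$, it equals $(1,\dots,1,0)$, which has even coordinate sum. In type $E_6$, both $\rho$ and $\rho_0$ lie in $Q$.

	Since $R_0 = R \cap E_0$, it is conjugate to a standard parabolic subsystem $R_I$. Conjugation changes the left-hand side of \eqref{eq:reduction} at most by a sign, so $c(R,R_0) = \pm c(R,R_I)$. The latter is the sum of $(-1)^{\ell(w)}$ over the minimal coset representatives, which is the value at $t=-1$ of the quotient $W(t)/W_I(t)$ of Poincar\'e polynomials. The order of vanishing of $W(t) = \prod_i (1+t+\cdots+t^{m_i})$ at $t=-1$ is the number of odd exponents. This number is $r$ for both $R$ and $R_I$, so the value is non-zero.
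\end{proof}

Proposition~\ref{prop:reduction} now gives
\[
	c(R,R_0)\, \vartheta^{2r}\Pi_R = \sum_{w \in W/W_0} \epsilon(w) \sum_{\mu} A_{R_0}(\mu) e^{w\mu},
\]
where $\mu \in E_0$ runs over the weights of $R_0$. Suppose that $\lambda = w\mu$ is strictly dominant. Then $ww_0w^{-1}$ sends $\lambda$ to $-\lambda$, so it equals $w_0$. Hence $\lambda \in E_0$ and $wR_0 = R_0$. We may choose $w$ in its coset so that $wR_0^+ = R_0^+$, and for every such $w$ we have $A_{R_0}(w^{-1}\lambda) = A_{R_0}(\lambda) = A(\lambda)$. Therefore
\[
	c(R,R_0)\, a(\lambda) = \Bigg(\sum_{wR_0^+ = R_0^+} \epsilon(w)\Bigg) A(\lambda)
\]
for all strictly dominant $\lambda$, and Lemma~\ref{lem:normalize} gives \eqref{eq:goal}.

% --------------------------------------------------------------------------
\subsection{Case $A_{2m}$}\label{sec:A-even}
% --------------------------------------------------------------------------

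Like the case $A_{2m-1}$, this one is due to Zagier~\cite{Zagier}. We include a short proof. Put $n=2m+1$, $S_{ij} = S(z_i-z_j)$, and $Z_{ij} = Z(z_i-z_j)$. By Lemma~\ref{lem:R0} and Proposition~\ref{prop:reduction}, $\Pi_{A_{2m-1}}$ is a constant multiple of $\Pf(S_{ij})_{i,j \le 2m}$. We multiply by $\prod_{i \le 2m} S_{in}$ and use \eqref{eq:addition}. This shows that $\vartheta^{2m}\Pi_{A_{2m}}$ is a constant multiple of
\[
	\Pf(\vartheta^2 S_{ij}S_{jn}S_{in})_{i,j \le 2m} = \Pf(-Z_{ij}+Z_{in}-Z_{jn})_{i,j \le 2m}.
\]
The matrix $(Z_{in}-Z_{jn})$ corresponds to a decomposable $2$-form, whose exterior square is zero. Hence the Pfaffian is an integral linear combination of products $Z_{i_1j_1}\cdots Z_{i_mj_m}$ with $2m$ distinct indices. A strictly dominant weight $\lambda$ occurs in such a product only if the pairs are $\{j,n+1-j\}$ for $1 \le j \le m$. In that product, the coefficient of $e^\lambda$ is $\prod_{j \le m}[2\lambda_j]^{-1}$ if $w_0\lambda = -\lambda$, and $0$ otherwise. This is $A(\lambda)$, and Lemma~\ref{lem:normalize} completes the proof of Theorem~\ref{thm:main}. \qed

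% --------------------------------------------------------------------------
\section{Sums of triangular numbers and indefinite theta functions}\label{sec:applications}
% --------------------------------------------------------------------------

Put $d(\lambda) \coloneqq \prod_{\alpha \in R^+} \ip{\lambda}{\alpha^\vee}/\ip{\rho}{\alpha^\vee}$, so that $\dim L(\lambda-\rho) = d(\lambda)$. By Kostant's theorem, the denominator is $\prod_i m_i!$.

% --------------------------------------------------------------------------
\subsection{Cases $B_m$ and $G_2$}
% --------------------------------------------------------------------------

In type $B_m$, the split weights are the strictly dominant weights with coordinates in $1/2+\Z$. Each has a unique $W$-conjugate with decreasing coordinates in $1/2+2\Z$. Thus \eqref{eq:triangular} becomes
\[
	q^{\frac{m(m+1)}{4}} \triangle(q)^{2m(m+1)} = \frac{1}{\prod_{j=1}^m (2j-1)!} \sum_{\substack{n_1>\cdots>n_m \\ n_j \in 1/2+2\Z}}\ \prod_{i<j} (n_i-n_j)[n_i-n_j] \prod_{i \le j} \frac{n_i+n_j}{[n_i+n_j]}.
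\]
In type $G_2$, we obtain
\[
	q^2\triangle(q)^{16} = \frac{1}{120} \sum_{\substack{a,b \in \Z_{>0} \\ \text{not both even}}}\ \prod_{n} n\,[n]^{(-1)^n},
\]
where $n$ runs through the six numbers $a$, $b$, $a+b$, $a+2b$, $a+3b$, $2a+3b$. Both sides begin with $q^2+16q^3+120q^4+576q^5$.

% --------------------------------------------------------------------------
\subsection{Indefinite theta functions of signature $(r,r)$}
% --------------------------------------------------------------------------

The type $A$ formulas are usually written as sums over a cone for the quadratic form $2\sum_j x_jy_j$, as in \cite[Theorem 1.1]{MatsusakaSuzuki}. This is possible in every type.

\begin{corollary}\label{cor:theta}
	For every $R$, the power $q^{(N+r)/4}\triangle(q)^{2(N+r)}$ is a finite sum of series
	\[
		\sum_{x_j, y_j} f(x_1, \dots, x_r)\, q^{2\sum_{j=1}^r x_jy_j}.
	\]
	Here $f$ is a homogeneous polynomial of degree $N$, each $x_j$ runs over $1/2+\Z_{\ge 0}$ or over $\Z_{>0}$, and each $y_j$ runs over $1/2+\Z_{\ge 0}$.

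	Suppose that $R$ is simply laced and $h$ is even. Let $\pm\beta_1, \dots, \pm\beta_r$ be the roots given by Lemma~\ref{lem:two} for the components of $R_0$. Choose the positive system so that a root $\gamma$ is positive whenever the first non-zero $\ip{\gamma}{\beta_j}$ is positive, and let $H$ be the stabilizer of $\{\beta_1, \dots, \beta_r\}$ in $W$. Then
	\begin{equation}\label{eq:theta}
		q^{\frac{N+r}{4}}\triangle(q)^{2(N+r)} = \frac{1}{|H|} \sum_{x_j, y_j \in 1/2+\Z_{\ge 0}} d(x_1\beta_1+\cdots+x_r\beta_r)\, q^{2\sum_{j=1}^r x_jy_j}.
	\end{equation}
\end{corollary}

\begin{proof}
	By Section~\ref{sec:proof}, including \eqref{eq:B2}, the function $\vartheta^{2r}\Pi_R$ is a rational linear combination of products of $r$ factors. Each factor is $\vartheta^2S$ or $Z$, evaluated at a root. If $\sum_\mu f_\mu e^\mu$ is an anti-invariant Fourier series, its quotient by $D$ has the value $|W|^{-1}\sum_\mu f_\mu d(\mu)$ at $z=0$. The first claim follows from this, Lemma~\ref{lem:Jacobi} (3), and the expansion $1/[2x] = \sum_{y \in 1/2+\Z_{\ge 0}} q^{2xy}$ for $x>0$.

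	For the second claim, let $R' = \{\pm\beta_1, \dots, \pm\beta_r\}$. It is admissible by Lemmas~\ref{lem:two} and \ref{lem:R0}. Applying \eqref{eq:reduction} in two steps through $R_0$ shows that $c = c(R,R')$ is non-zero. The polynomial $d(\sum_j x_j\beta_j)$ is odd in each $x_j$. So the evaluation above, applied to \eqref{eq:reduction}, gives \eqref{eq:theta} with $c$ in place of $|H|$.

	It remains to show that $c=|H|$. Since $c \neq 0$, we have $\epsilon(H)=1$. Hence \eqref{eq:reduction} reads $|H|\sum_{R''} \pm\Pi_{R''} = c\,\Pi_R$, where $R''$ runs over the conjugates of $R'$ and the sign for $R''=R'$ is $+$. We divide by $S(\ip{\beta_1}{z})$ and restrict to the hyperplane $\ip{\beta_1}{z}=\tau$. On the left, only the terms with $\beta_1 \in R''$ survive. On the right, the positive roots $\gamma \ne \beta_1$ that are not orthogonal to $\beta_1$ form pairs $\{\gamma, \beta_1-\gamma\}$, and each pair contributes $S(u)S(\tau-u)=1$. All remaining roots are orthogonal to $\beta_1$, so we can repeat this step with $\beta_2, \dots, \beta_r$. No root is orthogonal to all the $\beta_j$, since their span $E_0$ contains the Weyl vector of the original positive system. We arrive at $|H|=c$.
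\end{proof}

In type $A_{2m-1}$, \eqref{eq:theta} is the Kac--Wakimoto formula for $\triangle(q)^{4m^2}$. In type $E_8$, let $\mathcal{H}$ be the set of supports of the $14$ words of weight four in the $[8,4]$ Hamming code. Then
\[
	q^{32}\triangle(q)^{256} = \frac{2^8}{1344 \prod_i m_i!} \sum_{x_j, y_j \in 1/2+\Z_{\ge 0}} \Bigg(\prod_{j=1}^8 x_j \prod_{\{a<b<c<d\} \in \mathcal{H}}\ \prod_{\pm} (x_a \pm x_b \pm x_c \pm x_d)\Bigg) q^{2\sum_{j=1}^8 x_jy_j},
\]
where the last product runs over all eight choices of signs and $(m_i) = (1,7,11,13,17,19,23,29)$.

% --------------------------------------------------------------------------
\subsection{Two integrals}
% --------------------------------------------------------------------------

Let $G$ be the compact simply connected group with root system $R$, with Haar measure of total mass $1$. We put
\[
	\triangle_G(g) \coloneqq \prod_{n=1}^\infty \frac{\det(1-q^{2n}\Ad g)}{\det(1-q^{2n-1}\Ad g)}.
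\]

\begin{corollary}\label{cor:integrals}
	For every strictly dominant weight $\lambda$, we have
	\[
		\int_G \triangle_G(g) \ch L(\lambda-\rho)(g)\, \mathrm{d}g = q^{-\frac{N+r}{4}} \triangle(q)^{\rk R-2r} A(\lambda),
	\]
	which vanishes unless $\lambda$ is split. Moreover,
	\[
		\int_G \triangle_G(g)^2\, \mathrm{d}g = q^{-\frac{N+r}{2}} \triangle(q)^{2\rk R-4r} \sum_{\lambda\ \mathrm{split}} A(\lambda)^2.
	\]
\end{corollary}

\begin{proof}
	On the maximal torus, $\triangle_G$ is $\triangle(q)^{\rk R-2r}$ times the left-hand side of \eqref{eq:main}. The representations on the right-hand side of \eqref{eq:main} are self-dual. Both formulas now follow from the orthogonality of characters.
\end{proof}

By Weyl's integration formula, the first integral pairs a character with the Macdonald weight whose parameters are $(q^2,q)$. It is thus a vanishing integral, valid in all types, of the kind studied for classical root systems in \cite{RainsVazirani, LRW}.

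The second integral is the unflavored Schur index of $\mathcal{N}=4$ Yang--Mills theory with gauge group $G$, where $q^2$ is the variable usual in physics. For $\mathrm{SU}(n)$ it was evaluated in \cite{BDF}, and our sum reduces to the generalized divisor sums of MacMahon that appear in \cite{KLS}. See \cite{DHW} for earlier results on other groups.

% --------------------------------------------------------------------------
\section{Denominator identities for Kac--Moody algebras}\label{sec:KM}
% --------------------------------------------------------------------------

We now prove Theorem~\ref{thm:KM}. We refer to \cite{Kac} for Kac--Moody algebras. Let $\alpha_i$ be the simple roots, let $W$ be the Weyl group, and let $\ip{\cdot}{\cdot}$ be the bilinear form on the root lattice given by the Cartan matrix. Every real root has norm $2$. We put $T_\beta \coloneqq (1-e^{-\beta})/(1+e^{-\beta})$ and
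\[
	\cP \coloneqq \prod_{\beta \in \Phi^+} T_\beta, \qquad \cS \coloneqq \sum_B \sgn(B) \prod_{\beta \in B} (T_\beta-1), \qquad M \coloneqq \cS/\cP,
\]
with the sign defined below. These are power series in the $e^{-\alpha_i}$ with constant term $1$, and they satisfy \eqref{eq:KM}. We have to prove that $M$ is $W$-invariant and to compute it in finite and affine type.

% --------------------------------------------------------------------------
\subsection{The sign of an orthogonal set}
% --------------------------------------------------------------------------

Let $B = \{\beta_1, \dots, \beta_k\} \subset \Phi^+$ consist of mutually orthogonal roots. Put
\[
	n_j \coloneqq \#\{\gamma \in \Phi^+\setminus\{\beta_j\} \mid \gamma \perp \beta_1, \dots, \beta_{j-1},\ s_{\beta_j}\gamma<0\}.
\]
This set is finite, and $\gamma \mapsto -s_{\beta_j}\gamma$ is an involution of it without fixed points. So $n_j$ is even, and we define
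\begin{equation}\label{eq:sign}
	\sgn(B) \coloneqq (-1)^{(n_1+\cdots+n_k)/2}.
\end{equation}

\begin{lemma}\label{lem:sign}
	The sign $\sgn(B)$ does not depend on the ordering of $B$. Let $\alpha \notin B$ be a simple root. If $\alpha \perp B$, then $\sgn(B \cup \{\alpha\}) = \sgn(B)$. Otherwise, $\sgn(s_\alpha B) = -\sgn(B)$.
\end{lemma}

\begin{proof}
	It suffices to exchange two adjacent roots $\beta$ and $\beta'$, with reflections $s$ and $s'$. Let $X$ be the set of real roots that are orthogonal to all earlier members of $B$ but to neither $\beta$ nor $\beta'$. Let $n$ and $n'$ be the numbers of positive roots in $X$ made negative by $s$ and by $s'$. The exchange alters $\sum_j n_j$ by $\pm(n-n')$.

	The group generated by $s$, $s'$, and $-1$ acts on $X$ with orbits of size $8$. Indeed, none of $s$, $s'$, $ss'$, $-1$ fixes an element of $X$, and the roots fixed by $-s$ or $-s'$ are $\pm\beta, \pm\beta' \notin X$. A root in $X$ fixed by $-ss'$ would equal $(a\beta+b\beta')/2$ with non-zero integers $a$, $b$ such that $a^2+b^2=4$, which is impossible.

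	Thus each orbit consists of a $4$-cycle $\gamma, s\gamma, ss'\gamma, s'\gamma$ and its negative. It contributes to $(n+n')/2$ the number of sign changes around this cycle, which is even. Hence $n/2 \equiv n'/2 \pmod{2}$, and the first claim follows.

	If $\alpha \perp B$, we place $\alpha$ last, and it contributes $n_{k+1}=0$. Otherwise we order $B$ so that $\beta_1$ is not orthogonal to $\alpha$. Then the involution $s_{\beta_1}$ does not commute with $s_\alpha$, so $\ell(s_\alpha s_{\beta_1}s_\alpha) = \ell(s_{\beta_1}) \pm 2$ by \cite[Lemma 7.2]{Humphreys}. Hence $n_1 = \ell(s_{\beta_1})-1$ changes by $\pm 2$ when we pass to $s_\alpha B$. The reflection $s_\alpha$ preserves the sign of every root orthogonal to $\beta_1$, so $n_2, \dots, n_k$ do not change.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Invariance of $M$}
% --------------------------------------------------------------------------

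Fix a simple root $\alpha = \alpha_i$. Put $x = e^{-\alpha}$ and
\[
	\cO \coloneqq \Z[x^{\pm 1}][[e^{-\alpha_j} \mid j \ne i]].
\]
The reflection $s_\alpha$ acts on $\cO$, and it acts trivially on $\cO/(1-x)$. Let $\cS_1$ be the part of $\cS$ with $B \perp \alpha$. Let $\cS_2$ be the part in which $B$ is not orthogonal to $\alpha$ and does not contain it. Put $\cP' = \cP/T_\alpha$. Each coset of $\Z\alpha$ contains at most two real roots. Hence $\cS_1$, $\cS_2$, and $\cP'$ lie in $\cO$, and $\cP'$ is a unit fixed by $s_\alpha$.

Lemma~\ref{lem:sign} gives
\[
	\cS = T_\alpha\cS_1+\cS_2, \qquad s_\alpha\cS_1 = \cS_1, \qquad s_\alpha\cS_2 = -\cS_2.
\]
The last equation shows that $1-x$ divides $\cS_2$. Therefore
\[
	M = \frac{1}{\cP'}\left(\cS_1+\frac{1+x}{1-x}\cS_2\right)
\]
lies in $\cO$ and is fixed by $s_\alpha$. As $\alpha$ was arbitrary, the coefficients of $M$ are constant on $W$-orbits.

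Suppose that $e^{-\gamma}$ occurs in $M$, with $\gamma$ of minimal height in its orbit. Then $\ip{\gamma}{\alpha_i} \le 0$ for all $i$, so $\ip{\gamma}{\gamma} \le 0$. Consequently $M=1$ in finite type, and $M$ is a power series in $e^{-\delta}$ in affine type.

% --------------------------------------------------------------------------
\subsection{The affine case}
% --------------------------------------------------------------------------

Here $\Phi^+ = R^+ \cup \{\alpha+n\delta \mid \alpha \in R,\ n \ge 1\}$, and we put $q = e^{-\delta}$. We regard $\cS = M\cP$ as an identity of power series in $q$ whose coefficients are meromorphic functions on $E_\C$. Choose mutually orthogonal roots $\beta_1, \dots, \beta_r \in R_0^+$, as Lemma~\ref{lem:two} allows. Their span contains $\rho$, so no real root is orthogonal to all of them.

For $j=1, \dots, r$ in turn, we divide by $T_{\beta_j}$ and restrict to $\ip{\beta_j}{z} = 1/2$, where $e^{\beta_j}=-1$. On the side of $\cS$, the $j$-th step removes the terms with $\beta_j \notin B$ and deletes the factor $T_{\beta_j}-1$ from the others. At the end only $B = \{\beta_1, \dots, \beta_r\}$ is left, and the result is $\pm 1$.

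On the side of $\cP$, the factors that still depend on $z$ before the $j$-th step are indexed by the roots $\gamma \in \Phi^+$ orthogonal to $\beta_1, \dots, \beta_{j-1}$. Those with $\gamma \perp \beta_j$ are carried to the next step. Those with $\ip{\gamma}{\beta_j} = \pm 1$ cancel in pairs, up to finitely many signs, because $T_\gamma T_{s_{\beta_j}\gamma} = 1$ when $e^{\beta_j}=-1$, and $T_{-\gamma} = -T_\gamma$. The roots $\pm\beta_j+n\delta$ with $n \ge 1$ contribute $\prod_{n \ge 1} (1+q^n)^2/(1-q^n)^2$. Hence
\[
	M \prod_{n=1}^\infty \left(\frac{1+q^n}{1-q^n}\right)^{2r} = \pm 1.
\]
The constant term of $M$ fixes the sign. This completes the proof of Theorem~\ref{thm:KM}. \qed

% --------------------------------------------------------------------------
\subsection{Remarks on Theorem~\ref{thm:main} and Theorem~\ref{thm:KM}}
% --------------------------------------------------------------------------

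Every non-constant term of $\cS$ has an exponent of positive norm, so the restriction of $M\cP$ to the imaginary cone is $1$. By \cite[Section 3]{MPW}, this property characterizes the reciprocal of the correction factor at $t=-1$, as stated in the introduction. Our affine formula for $M$ is accordingly the case $t=-1$ of the Macdonald--Cherednik constant term identity, recalled in \cite[Section 4]{MPW}. We do not have a closed formula for $M$ in indefinite type, and we have not treated non-symmetric Cartan matrices.

Finally, Corollary~\ref{cor:theta} expresses $\triangle(q)^{2m(m+1)}$, and $\triangle(q)^{2m^2-2}$ for odd $m>1$, through holomorphic indefinite theta functions. These formulas differ from the ones obtained in \cite{MatsusakaSuzuki} from $\widehat{\mathfrak{sl}}(m+1,m)$ and $\widehat{\mathfrak{gl}}(m,m)$, and we do not give a modular proof of those two identities.

\end{document}
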